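\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\ep}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\pa}[1]{[\![#1]\!]}
\DeclareMathOperator{\dv}{div}

\title[Fractional minimizing cones in $\R^4$]{Flatness of minimizing cones for the $s$-fractional perimeter in $\R^4$ for $\frac78\le s<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every $s\in[\frac78,1)$, the only nontrivial cones that minimize the $s$-fractional perimeter in $\R^4$ are half-spaces. This was known only for $s$ in an unspecified neighborhood of $1$.

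The proof uses no compactness in $s$. We smooth the link of the cone by the heat flow of $\Sp^3$, and show that the nonlocal stability inequality bounds the classical curvature of the resulting level sets. The Gauss--Bonnet theorem then leaves only a few configurations, which we exclude.

It follows that, in this range of $s$, minimizers in $\R^4$ are smooth and entire $s$-minimal graphs in $\R^5$ are affine.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

We study the local minimizers of the $s$-fractional perimeter ($s\in(0,1)$)
\[
P_s(E;\Omega):=L(E\cap\Omega,E^c)+L(E\setminus\Omega,\Omega\setminus E),\qquad L(A,B):=\int_A\int_B\frac{\ud x\ud y}{|x-y|^{d+s}}\,,
\]
introduced in \cite{CRS}. Their boundaries are smooth in $\R^d$ as soon as all the minimizing cones of $\R^d$ are flat. Deciding for which $d$ and $s$ this happens is the main open question of the regularity theory.

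Minimizing cones are flat for every $s$ if $d=2$ \cite{SV}. For $d=3$, flatness of stable cones was obtained in \cite{CCS} for $s$ near $1$, in \cite{Ts} for $s$ near $0$, and in \cite{Th} for all $s$. Singular minimizing cones exist for $d=8$ and all $s$ \cite{dPW}, and for $d=7$ and small $s$ \cite{Pa}.

Much less is known in the dimensions in between. For $d\le7$ and $s$ close enough to $1$, flatness is proven in \cite{CV} for minimizing cones, and in \cite{CDSV} ($d=4$) and \cite{DSTV} for stable ones. These proofs pass to the limit as $s\to1^-$, and do not identify any value of $s$ for which the conclusion holds. The estimates of \cite{Th} are explicit but, as shown there, give no conclusion for $d\ge4$.

Our main result, Theorem~\ref{main}, states that minimizing cones in $\R^4$ are flat for all $s\in[\frac78,1)$. This is a partial answer in dimension four: we treat neither $s<\frac78$ nor cones that are merely stable.

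The difficulty in reaching $s=1$ with explicit constants is the following. Stability bounds a fractional Dirichlet energy of the normal $\nu$ to the link $\Sigma$ by the variance of $\nu$, so a good Poincar\'e inequality on $\Sigma$ would force $\nu$ to be constant. The interaction between distant points gives such an inequality, but its relative weight is of order $1-s$. For $s$ near $1$ one has to use the short-range interaction, on a surface with no quantitative regularity, which could consist of several sheets.

We therefore replace $\Sigma$ by the level sets of the heat flow of $\chi_E$. Using the Bochner formula and the inequalities of Bakry and Ledoux \cite{BL}, we show that the short-range energy controls the $L^2$ norm of their classical second fundamental form (Proposition~\ref{curv}). We also show that they inherit the area, the variance of the normal and the total mean curvature of $\Sigma$. As in Almgren's theorem \cite{Al}, the Gauss--Bonnet formula now applies: roughly, a typical level set is made of one, two or three spheres. One sphere is excluded by a Poincar\'e inequality. Two spheres would have a large total mean curvature, against the Euler--Lagrange equation. Three spheres have too much area for a minimizer.

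The plan is the following. Section~\ref{S1} contains the consequences of stability, and Section~\ref{S2} those of minimality and of the Euler--Lagrange equation. In Section~\ref{S3} we prove three inequalities for classical surfaces in $\Sp^3$. Section~\ref{S4} is devoted to the heat flow. The main results are stated and proven in Section~\ref{S5}.

\section{The stability inequality on the link}\label{S1}

In this section we fix the notation and bound the nonlocal energy of the normal from above and from below. We always assume
\[
0<\ep:=1-s\le\tfrac18,\qquad q:=2-\tfrac\ep2 .
\]
Let $E\subset\R^4$ be a minimizing cone with nonempty boundary which is not a half-space. By \cite{SV}, \cite[Theorem 1.1]{Th}, dimension reduction \cite{CRS} and \cite{BFV}, the link $\Sigma:=\partial E\cap\Sp^3$ is smooth. We write $E$ also for $E\cap\Sp^3$, denote its outer normal by $\nu$, and set $\chi:=\chi_E$, $u:=1-2\chi$. Passing to the complement, we assume that $E$ fills a fraction $v\le\frac12$ of $\Sp^3$.

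\emph{All integrals over $\Sp^3$ and over surfaces are divided by $4\pi$.} Thus an equator has area $1$ and $\Sp^3$ has volume $\frac\pi2$. Let $\Theta$ be the area of $\Sigma$, and write $\int_\Sigma\nu=-3\int_Ez=\beta e$ with $|e|=1$, $\beta\ge0$. For $x,y\in\Sp^3$ at distance $\alpha$ we set
\[
c:=x\cdot y=\cos\alpha,\qquad w:=\tfrac{1-c}2=\sin^2\tfrac\alpha2 .
\]
For a kernel $K$ depending on any of these variables, we define
\[
\W(K):=\int_\Sigma\int_\Sigma\big(1-\nu(x)\cdot\nu(y)\big)K,\qquad \W_0:=\W(w^{-q}).
\]

Let $\gamma:=1-\frac s2$, $B_s:=\int_\R(1+\eta^2)^{-2-s/2}\ud\eta$, $C_s:=2^{-3-s}B_s$, and
\[
k(w):=\frac1{C_s}\int_0^\infty\frac{r^2\ud r}{|x-ry|^{4+s}},\qquad D(w):=\frac1{2C_s}\int_0^\infty\frac{r^2(1-r^{-\gamma})^2\ud r}{|x-ry|^{4+s}} .
\]
The substitution $r=e^\tau$, $\eta=\sinh\frac\tau2$ gives
$k=B_s^{-1}\int_\R\frac{\cosh\gamma\tau}{\cosh(\tau/2)}(\eta^2+w)^{-2-s/2}\ud\eta$. The same formula holds for $D$, with $\cosh\gamma\tau-1\le2\gamma^2\eta^2$ in the numerator. Hence
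\begin{equation}\label{ker}
\begin{gathered}
1\le w^qk(w)\le k(1)=\frac{2}{C_s(1+s)(2+s)(3+s)}\le1+\frac\ep3,\\
D\le c_Dw^{1-q},\qquad c_D:=\frac{(1+\ep)^2}{2(2-\ep)}\le\frac14+0.7\ep\le0.3375 .
\end{gathered}
\end{equation}

We shall use the following two facts. The first is \cite[Theorem 1.2]{Th}. The second is the angular stability inequality of \cite[Proposition 2.10]{Ts} (see \cite[Theorem 2.1]{Th}), for the test functions used in those papers. Its left-hand side does not depend on $\psi$, because the components of $\nu$ are Jacobi fields.

\begin{theorem}[\cite{Th,Ts}]\label{known}
We have $\Theta\ge1$. Moreover, $\W(k)\le\int_\Sigma\int_\Sigma\psi(x)\psi(y)D$ for $\psi:=1-a\,\nu\cdot e$ and every $a\in\R$.
\end{theorem}

\subsection{Integral-geometric identities}
For $x\in\Sigma$ and a unit vector $\theta\in T_x\Sp^3$, let $y:=x\cos\alpha+\theta\sin\alpha$ and $\sigma:=\nu(x)\cdot\theta$. We denote by $\langle\cdot\rangle$ the average in $\theta$ followed by the integral in $x$. Note that $\sigma$ is uniformly distributed in $[-1,1]$. If $y\in\Sigma$, we set $\sigma':=\nu(y)\cdot\partial_\alpha y$. Then
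\[
\nu(x)\cdot\nu(y)=c\,\sigma\sigma'+\varpi,
\]
where $\varpi$ is the scalar product of the components orthogonal to $x$ and $y$. We define the measure $\pa F$ in the variable $\alpha$ by $\int_\Sigma\int_\Sigma Fg(\alpha)=\int_0^\pi\pa F g\sin^2\alpha$.

Take the radial and the angular part of $\nabla u=2\nu\delta_\Sigma$, and integrate the latter by parts in $\theta$. With $u=u(y)$, we get
\begin{equation}\label{polar}
\partial_\alpha\langle F(\sigma)u\rangle=2\pa{F(\sigma)\sigma'},\qquad 2\sin\alpha\,\pa{F(\sigma)\varpi}=-\big\langle\big((1-\sigma^2)F\big)'u\big\rangle .
\end{equation}
The deviation of $E$ from its tangent hemispheres is measured by
\[
\zeta_\pm(\alpha):=2\langle\sigma_\pm|u-\operatorname{sign}\sigma|\rangle,\qquad\zeta:=\zeta_++\zeta_-=\Theta-2\langle\sigma u\rangle\in[0,2\Theta].
\]
With $K':=\frac{\ud K}{\ud c}$, the divergence theorem in $E$ and differentiation under the integral give, respectively,
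\begin{equation}\label{flux}
\begin{aligned}
\int_\Sigma\int_\Sigma K\,\nu(x)\cdot\nu(y)&=\frac14\int_0^\pi(\Theta-\zeta)(cK'+3K)\sin^3\alpha\ud\alpha,\\
-\int_\Sigma\partial_\nu\int_EK&=\frac14\int_0^\pi(\Theta-\zeta)K'\sin^3\alpha\ud\alpha .
\end{aligned}
\end{equation}
The same computation, before integrating in $x$, shows that
\begin{equation}\label{fluxx}
\int_\Sigma K\,\nu(x)\cdot\nu(y)\ud y\le\int_0^1K\ud w\qquad\text{if }cK'+3K\ge0 .
\end{equation}

\begin{lemma}\label{chord}
Let $0\le K\le w^{-q}$ be locally Lipschitz in $(0,1]$, and let $\varrho_K:=-2\partial_\alpha[w(1-w)^2K]$. The part of $\W(K)$ coming from $\{\pm\sigma>0\}$ is at least $\int_0^\pi\zeta_\pm\varrho_K\ud\alpha$. In particular,
\begin{equation}\label{rho}
\int_0^\pi\zeta\varrho\ud\alpha\le\W_0,\quad\varrho:=2w^{\frac12-q}(1-w)^{\frac32}\big(q-1+(3-q)w\big)\ge(q-1)(1-w^2)w^{-q}\sin\alpha .
\end{equation}
\end{lemma}

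\begin{proof}
Since $\varpi\le\sqrt{(1-\sigma^2)(1-\sigma'^2)}\le1+\sigma\sigma'$, we have $1-\nu(x)\cdot\nu(y)\ge-(1+c)\sigma\sigma'$. By \eqref{polar}, $\zeta_\pm'=-4\pa{\sigma\sigma'\mathbf 1_{\pm\sigma>0}}$. It remains to integrate by parts, using $\zeta=O(\alpha^2)$.
\end{proof}

\subsection{Upper and lower bounds for the energy}
From now on $a\in\{0,\beta/\Theta\}$, and
\[
V:=\Theta(1-a^2),\quad w_1:=\frac V{2\Theta},\quad\mathcal T:=\int_\Sigma\big(1-(\nu\cdot e)^2\big),\quad R:=\frac{(1+\ep)^2}2+2c_D\ep\Theta .
\]
Notice that $0<w_1\le\frac12$, since $\nu$ is not constant. We also set
\[
K_*:=w^{-q}(1-\delta),\qquad\delta:=c_D(1+a)^2w\,(1-w/w_1)_+ .
\]
As $(1+a)^3(1-a)\le\frac{27}{16}$, we have
\begin{equation}\label{delta}
\delta\le\min\{1.35w,\,0.0712\},\qquad\text{and}\qquad\delta\le0.0422\ \text{ if }a=0 .
\end{equation}

\begin{lemma}\label{upper}
It holds $\W(K_*)\le w_1^{\ep/2}\big(\frac R\ep V-5a^2\mathcal T\big)$.
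\end{lemma}

\begin{proof}
We have $0\le\psi\le1+a$, $\int_\Sigma\psi=V$ and $\int_\Sigma\psi^2=V-a^2\mathcal T$. Write $D\le c_Dw_1^{1-q}+D_1$, with $D_1:=c_D(w^{1-q}-w_1^{1-q})_+$. The constant contributes $c_Dw_1^{1-q}V^2=2c_D\Theta w_1^{\ep/2}V$ to the right-hand side in Theorem~\ref{known}. Since $D_1$ is supported in $\{c\ge0\}$, \eqref{fluxx} gives
\[
\iint\psi(x)\psi(y)D_1\le\iint\psi(x)^2D_1\le\frac{(1+\ep)^2}{2\ep}w_1^{\ep/2}\int_\Sigma\psi^2+(1+a)^2\W(D_1).
\]
We conclude since $k-(1+a)^2D_1\ge K_*$ and $\frac{(1+\ep)^2}{2\ep}\ge5$.
\end{proof}

The long-range energy will be bounded from below by means of polynomial minorants, as in the linear programming bounds of \cite{CK}. Let $Q_0:=2.48+1.6c$. Let $Q_1$ and $Q_2$ be the cubic Hermite interpolants of $c\mapsto w^{-31/16}$, with double nodes $\{-\frac23,0\}$ and $\{-\frac35,\frac3{20}\}$ respectively. This function has positive fourth derivative, so $Q_1,Q_2\le w^{-q}$. In the basis $U_0=1$, $U_1=2c$, $U_2=4c^2-1$, $U_3=8c^3-4c$, the coefficients are, to four decimals,
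\[
Q_1:\ (5.9558,\ 4.7549,\ 2.1254,\ 0.5221),\qquad Q_2:\ (6.6244,\ 5.7776,\ 2.8655,\ 0.8761).
\]

\begin{lemma}\label{poly}
The following inequalities hold true.
\begin{itemize}
\item[(i)] If $a=\beta/\Theta$ and $\Theta\le1.5$, then $\W(Q_0)\ge\big(2.48\Theta-\min\{0.8\Theta,\frac{1.317}\Theta\}\big)V-5a^2\mathcal T$.
\item[(ii)] If $a=\beta/\Theta$ and $\Theta\ge1.3$, then $\W(Q_1)\ge\big(5.955\Theta-\frac{8.037}\Theta\big)V$.
\item[(iii)] If $a=0$, then $\W(Q_2)\ge\big(6.624\Theta-\frac{9.865}\Theta\big)V$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u_j^2$ be the mean square of the spherical harmonic component of $u$ of degree $j$, so that $\sum u_j^2=1$. The gradient of a normalized harmonic of degree $j$, as an $\R^4$-valued map, has components of degrees $j-1$ and $j+1$, with mean squares $\frac{j(j+2)^2}{2j+2}$ and $\frac{j^2(j+2)}{2j+2}$. Different values of $j$ give orthogonal contributions. By the addition formula,
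\begin{equation}\label{spec}
\iint U_l\,\nu(x)\cdot\nu(y)=\frac{\pi^2}{32}\Big(\frac{(l+3)^2}{l+2}u_{l+1}^2+\frac{(l-1)^2}lu_{l-1}^2\Big),\qquad\iint U_l\ge0,
\end{equation}
where the last term in the bracket is absent for $l=0$. In particular $\beta^2=\frac{9\pi^2}{64}u_1^2$. For both cubics, the largest coefficient is that of $u_2^2$. This gives (iii), and
\[
\W(Q_1)\ge5.955\,\Theta V-0.33u_1^2-8.037(1-u_1^2)\ge5.955\,\Theta V-8.037+5.5\beta^2,
\]
which implies (ii).

To prove (i), consider the matrix $\mathsf M:=\int_\Sigma x\otimes\nu=\int_E(\mathrm{Id}-4z\otimes z)$. We have $\W(c)\ge-|\mathsf M|^2$, and $|\mathsf M|^2\le\frac{\pi^2}{12}$ by \eqref{spec}. As $\mathsf M$ is symmetric and traceless, its operator norm is at most half its trace norm $\|\mathsf M\|_1$. Therefore $|\mathsf M|^2\le\frac12\|\mathsf M\|_1^2$. Moreover $\|\mathsf M\|_1\le\Theta$, and
\[
\tfrac12\|\mathsf M\|_1\le\|\mathsf M(\mathrm{Id}-e\otimes e)\|_1\le\sqrt{\Theta\mathcal T}.
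\]
Taking a convex combination, $|\mathsf M|^2\le(1-a^2)\min\{\frac{\Theta^2}2,\frac{\pi^2}{12}\}+2a^2\Theta\mathcal T$, and (i) follows.
\end{proof}

\section{Volume and total mean curvature of the link}\label{S2}

Here we assume $\ep\le0.09$, so that $q\ge1.955$ and $k(1)\le1.03$. We show that $E$ cannot be thin, and that $\mathcal H:=\int_\Sigma H$ is small. By $H$ we mean the sum of the classical principal curvatures, positive on small balls.

Let $n(w):=sC_s^{-1}\int_0^\infty r^3|x-ry|^{-4-s}\ud r$, a decreasing function. The substitution $r=\sin\phi/\sin(\alpha+\phi)$ shows that $n\sin^2\alpha=-\partial_\alpha(k\sin^3\alpha)$. Consequently,
\begin{equation}\label{nn}
n(1)=3k(1)\le3+\ep,\qquad\int_0^1wn\ud w=\int_0^1wk\ud w\ge\frac2\ep .
\end{equation}

\begin{proposition}\label{volume}
For $0<\vartheta<\frac12$, set $J(\vartheta):=\log\frac{1-\vartheta}\vartheta-2(1-2\vartheta)$. Then
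\[
\pi v\ge\tfrac23e^{-0.054\ep}\big(\Theta-0.283\,\vartheta\ep\W_0-1.08\,\ep\Theta J(\vartheta)\big).
\]
\end{proposition}

\begin{proof}
Let $B$ be the unit ball and $\Pi$ a half-space through the origin. Comparing $E$ with $E\setminus B$, we get $L(E\cap B,E^c)\le L(E\cap B,E\setminus B)\le vL(B,B^c)$. A direct computation gives
\[
\frac{L(B,B^c)}{L(\Pi\cap B,\Pi^c)}=2^{1+\ep}\sqrt\pi\,\frac{\Gamma(\frac52-\frac\ep2)}{\Gamma(1-\frac\ep2)}\le\frac{3\pi}2e^{0.054\ep}.
\]
Let $\mathsf p(\alpha)$ be the probability that two random points of $\Sp^3$ at distance $\alpha$ lie in different phases; then $\mathsf p'=(\Theta-\zeta)/\pi$. Since $L(E\cap B,E^c)$ is a fixed multiple of $\int_0^\pi\mathsf p\,n\sin^2\alpha$, we obtain
\[
\frac{L(E\cap B,E^c)}{L(\Pi\cap B,\Pi^c)}=\Theta-\frac{\int_0^\pi\zeta k\sin^3\alpha}{\int_0^\pi k\sin^3\alpha}.
\]
The denominator is $8\int_0^1w(1-w)k\ud w\ge(0.0654\ep)^{-1}$. By \eqref{rho}, $k\sin^3\alpha\le4.32\frac w{1+w}\varrho$, so that
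\[
k\sin^3\alpha\le4.32\,\vartheta\varrho+\Big(1-\vartheta\frac{1+w}w\Big)_+k\sin^3\alpha .
\]
The last term has integral at most $8.24J(\vartheta)$. We conclude by Lemma~\ref{chord} and $\zeta\le2\Theta$.
\end{proof}

Set $Y:=\langle u\rangle$ and $Y_2:=\langle\sigma^2u\rangle$. The Euler--Lagrange equation $\mathrm{p.v.}\int u(y)|x-y|^{-4-s}\ud y=0$ and the definition of $v$ give
\begin{equation}\label{EL}
\int_0^\pi Yn\sin^2\alpha\ud\alpha=0,\qquad\int_0^\pi Y\sin^2\alpha\ud\alpha=\frac\pi2\Theta(1-2v).
\end{equation}
The next identity compares $\mathcal H$ with such averages of $Y$.

\begin{lemma}\label{ode}
Let $G=G(w)\in C^1((0,1])$, with $G(1)=0$ and $G'$ integrable. Then
\[
G(0)\frac{\mathcal H}2=-\int_0^\pi(1-w)G'Y\ud\alpha+\iint\frac{\sigma\,(1-\nu(x)\cdot\nu(y))\,G}{2w^{3/2}(1-w)^{1/2}}+\int_0^\pi\widehat GY_2\ud\alpha,
\]
where $\widehat G:=(\frac2w+1-2w)G-(1-w)(1-2w)G'$.
\end{lemma}

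\begin{proof}
Exchanging $x$ and $y$ gives $\pa\sigma=-\pa{\sigma'}$. Hence, by \eqref{polar},
\[
2\pa{\sigma(1-\nu(x)\cdot\nu(y))}=-\partial_\alpha Y+\frac{Y-3Y_2}{\sin\alpha}-c\,\partial_\alpha Y_2 .
\]
We multiply by $G\cot\frac\alpha2$ and integrate by parts. Here we use $\partial_\alpha(Y\cot\frac\alpha2)=\cot\frac\alpha2\,(\partial_\alpha Y-\frac Y{\sin\alpha})$ and the fact that, as $\alpha\to0$, $Y\cot\frac\alpha2\to\frac{\mathcal H}2$ and $Y_2=O(\alpha^3)$.
\end{proof}

\begin{proposition}\label{mean}
Let $K_1:=w^{-q}\min\{1,5w^{1/3}\}$. Then
\[
(1-0.78\ep)|\mathcal H|\le0.64\,\ep\W(K_1)+1.22\,\ep\Theta(1-2v).
\]
\end{proposition}

\begin{proof}
We apply Lemma~\ref{ode} with $-G'=\frac\ep2w(n-n(1))\ge0$. By \eqref{nn}, $G(0)\ge1-0.78\ep$. By \eqref{EL}, the first integral equals $-\frac{\pi}{16}\ep\,n(1)\Theta(1-2v)$.

Expanding in powers of $1-w$ and using Euler's transformation, we find
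\[
w^qn=n(1)\,{}_2F_1\big(\tfrac{s-3}2,\tfrac{5-s}2;\tfrac{5+s}2;1-w\big).
\]
The coefficients of degree at least two are positive, so this function is convex, and it tends to $s$ as $w\to0$. Thus $w^qn\le s(1-w)+n(1)w$, and
\[
-G'\le-\tfrac\ep2\mathcal G'=\tfrac\ep2\tfrac{(1-w)(1+3w)}w,\qquad G\le\tfrac\ep2\mathcal G,\qquad\mathcal G:=\log\tfrac1w+2(1-w)-\tfrac32(1-w^2).
\]
Let $\underline\varrho\le\varrho$ be the function in \eqref{rho} for $q=1.955$. Consider the three explicit functions
\[
r_1:=\frac{w^{0.455}\mathcal G}{2\sqrt{1-w}},\quad r_2:=\frac{(\frac2w+1-2w)\mathcal G+(1-w)(1-2w)_+|\mathcal G'|}{2\underline\varrho},\quad r_3:=\frac{(1-w)(2w-1)_+|\mathcal G'|}{2\underline\varrho}.
\]
Their maxima are attained near $w=0.13$, $0.17$, $0.86$, and are smaller than $0.49$, $0.64$, $0.13$ respectively. For $w\le\frac1{125}$ one has $r_1,r_2\le2w^{1/3}$, while $\varrho_{K_1}\ge3.25w^{1/3}\varrho$.

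We now split the last two terms in Lemma~\ref{ode} according to the sign of $\sigma$. The double integral has the sign of $\sigma$, and its kernel is at most $0.49\frac\ep2K_1$. Moreover $-\frac12\zeta_+\le Y_2\le\frac12\zeta_-$ and $-0.13\ep\varrho_{K_1}\le\widehat G\le0.64\ep\varrho_{K_1}$. Let $\W_\pm$ be the two parts of $\W(K_1)$. By Lemma~\ref{chord}, the sum of the two terms is at least
\[
-\tfrac\ep2\big((0.49+0.13)\W_-+0.64\,\W_+\big)\ge-0.32\,\ep\W(K_1).
\]
The upper bound is symmetric.
\end{proof}

\section{Three inequalities for surfaces in $\Sp^3$}\label{S3}

In this section $M=\partial F$ is any smooth closed embedded surface, possibly disconnected, and $F$ fills a fraction $v_M$ of $\Sp^3$. We denote by $\Theta_M$ its area, by $2N$ its Euler characteristic and by $A$ its second fundamental form, and we set
\[
W_M:=\int_M|A|^2,\quad\mathcal H_M:=\int_MH,\quad b_M:=\int_M\nu,\quad V_M:=\min_{p\in\R^4}\int_M|\nu-p|^2 .
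\]

\begin{proposition}\label{class}
Let $\lambda(\tau):=\min\{1.2-\frac\tau4,\frac4\tau-2\}$. The following statements hold true.
\begin{itemize}
\item[(i)] $W_M\ge2|\Theta_M-N|$.
\item[(ii)] If $N=2$ and $W_M\le1.3$, then $|\mathcal H_M|\ge\pi\min\{v_M,1-v_M\}-0.355\,W_M$.
\item[(iii)] $W_M\ge\lambda(\tau)V_M-3(\Theta_M-\tau)_+$ for every $\tau\in[1,2]$.
\end{itemize}
\end{proposition}

\begin{proof}
The Gauss--Bonnet formula reads $\Theta_M+\int_M\det A=N$, that is,
\begin{equation}\label{GB}
W_M=\int_MH^2+2(\Theta_M-N).
\end{equation}
If $M$ has $N'\ge N$ components, Willmore's inequality $\int(1+H^2/4)\ge1$ on each of them gives $W_M\ge2(N'-\Theta_M)$. This proves (i).

\smallskip
To prove (ii), let $\iota$ be the sum of $\chi_F$ and of the degree of the map $(x,t)\mapsto x\cos t+\nu\sin t$ on $M\times[0,\frac\pi2]$. This is an integer-valued function. Its derivative is carried by the image of $\nu$, and has total variation at most $\int_M|\det A|\le\frac12W_M\le0.65$. Integrating the Jacobian, we get
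\[
\int_{\Sp^3}\iota=\frac\pi2v_M+\frac\pi4N+\frac12\mathcal H_M .
\]
A ball of radius $r$ has perimeter $\sin^2r$ and volume $\frac12(r-\sin r\cos r)$. By the isoperimetric inequality, a set of perimeter $\mathsf P\le0.65$, or else its complement, has volume at most $0.355\,\mathsf P$. Summing over the superlevel sets of $\iota$, we obtain $\operatorname{dist}(\pi v_M+\mathcal H_M,\pi\mathbb Z)\le0.355\,W_M$, which implies (ii).

\smallskip
We pass to (iii). We have $V_M\le\Theta_M$, and $(\lambda(\tau)-\lambda(\tau')_+)\tau'\le3(\tau'-\tau)$ for $\tau'\ge\tau$. Hence we may assume that $\Theta_M\le\tau$ and $W_M<\lambda(\tau)\Theta_M$. Then $W_M<\min\{\Theta_M,4-2\Theta_M\}$, so $M$ is a connected sphere.

A first nonconstant eigenfunction $\mathsf f$ of $M$ has two nodal domains $D_1,D_2$, which are discs \cite{Ch}. Let $c_i:=1-2\int_{D_i}(\det A)_+$. Since $(\det A)_+\le H^2/4$, \eqref{GB} gives $c_1+c_2\ge1+\Theta_M-\frac12W_M$. Thus, for one of the two discs, $c_i>0$ and
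\[
\frac{|D_i|}{c_i}\le\frac\tau{1+\tau(1-\lambda(\tau)/2)}=:1-y .
\]
By the Alexandrov--Bol inequality \cite[\S2]{BZ}, a disc of area $c_it$ contained in $D_i$ has boundary length at least $4\pi c_i\sqrt{t(1-t)}$. The periodic extension of $\sqrt{t(1-t)}$ is even and subadditive, so the same bound holds for every smooth set compactly contained in $D_i$.

By symmetrization of $\mathsf f$, the first eigenvalue $\lambda_1$ of $M$ is at least the first eigenvalue of $-(t(1-t)g')'$ on $(0,1-y)$, with $g(1-y)=0$. The positive function $g:=\log\frac{1-t}y+1-t-y$ satisfies
\[
-(t(1-t)g')'=2(1-t),\qquad g\le(1-t)\big(1+e^{-1-y}/y\big).
\]
Therefore $\lambda_1\ge2/(1+e^{-1-y}/y)\ge\lambda(\tau)$. The last inequality is tightest at the corner $\tau\approx1.404$ of $\lambda$, where $y>0.223$ and the two sides are $0.86\ldots$ and $0.84\ldots$\,. Finally, $W_M=\int_M|\nabla\nu|^2\ge\lambda_1V_M$.
\end{proof}

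\section{The level sets of the heat flow}\label{S4}

In this section we transfer the information on $\Sigma$ to smooth surfaces to which Proposition~\ref{class} can be applied. Let $P_t$ be the heat semigroup of $\Sp^3$, let $p_t$ be its kernel, and set
\[
f=f_t:=P_t\chi,\qquad m=m_t:=\int_\Sigma p_t(\cdot,x)\ud x,\qquad T:=2t .
\]
Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function, $I:=\varphi\circ\Phi^{-1}$ and $\xi:=\Phi^{-1}(f)$. Since the Ricci curvature is nonnegative, by \cite{BL} (see also \cite[Chapter 8]{BGL}) we have
\begin{equation}\label{BL}
\sqrt T|\nabla P_tg|\le I(P_tg)\quad\text{for }0\le g\le1,\qquad I(f)\le\sqrt T\,m,
\end{equation}
and each measure $p_t(x,\cdot)$ satisfies the Gaussian isoperimetric inequality with variance $T$.

The heat kernel will only be used at times $t\le\frac1{100}$. It is given by the method of images, with leading term
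\begin{equation}\label{heat}
p_t=e^t\frac\alpha{\sin\alpha}\,g_t,\qquad g_t:=(4\pi)^{-\frac12}t^{-\frac32}e^{-\alpha^2/4t}.
\end{equation}
For $\alpha\le\frac\pi2$ the other images have relative size less than $10^{-15}t^4$. For $\alpha\ge\frac\pi2$, the kernel and its first derivatives are smaller than $10^{-9}t^4$. We absorb both contributions in the rounding of the constants. With $c_s:=\sqrt{4\pi}/\Gamma(q)$, we shall repeatedly use the formula
\begin{equation}\label{sub}
c_s\int_0^{T_0}g_T\,F\Big(\frac{\alpha^2}{4T}\Big)\frac{\ud T}{T^{1+s/2}}=\frac{(\alpha/2)^{-2q}}{\Gamma(q)}\int_{\alpha^2/4T_0}^\infty z^{q-1}e^{-z}F(z)\ud z .
\end{equation}

Fix $T_0\le\frac1{100}$ and $t_0\le\frac{T_0}{50}$, and set $T_1:=2t_0$. We choose $t\in(0,t_0)$ at random, with distribution function $(t/t_0)^{\ep/2}$. Independently, we choose $r\in\R$ with density $2\sqrt\pi\varphi^2$. We then let
\[
F:=\{\xi>r\},\qquad M:=\partial F,
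\]
and $M$ is almost surely smooth. We write $\E$ for the expectation, and $\E_r$ for the expectation at fixed $t$. Notice that $\E t\le\frac{t_0}{17}$ and $\E\sqrt t\le\frac{\sqrt{t_0}}9$. By the coarea formula,
\begin{equation}\label{coarea}
\E_r\int_Mg=2\sqrt\pi\int_{\Sp^3}I(f)|\nabla f|\,g .
\end{equation}

\subsection{The curvature estimate}

\begin{proposition}\label{curv}
There is a kernel $0\le K_0\le w^{-q}\max\{1-\frac w{10T_0},10^{-3}\}$ such that
\[
\W(K_0)\ge0.991\Big(1-1.2\frac{t_0}{T_0}\Big)\frac{e^{0.65\ep}t_0^{\ep/2}}\ep\,\E W_M-1.6\,T_0\W_0-2.1\,\Theta T_0^{1+\ep/2}.
\]
\end{proposition}

\begin{proof}
Let $\ud\mu(T):=0.99\,c_se^{-T}T^{-1-s/2}\ud T$ on $(0,T_0)$, and $K_0:=\int p_T\ud\mu(T)$. By \eqref{heat} and \eqref{sub}, for $w\le\frac12$ we have $w^qK_0\le0.99(1-w)^{-1/2}(1+\frac w{T_0})e^{-w/T_0}$. This gives the bound on $K_0$. We estimate from both sides the quantity
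\[
\mathcal Z:=\int\ud\mu(T)\int_\Sigma\big(m_T-e^{2T}|\nabla f_T|\big).
\]

\emph{Claim 1. It holds $\mathcal Z\le\W(K_0)+1.6\,T_0\W_0+2.1\,\Theta T_0^{1+\ep/2}$.}

By $|\nabla f_T|\ge-\partial_\nu f_T$ and \eqref{flux},
\[
\int_\Sigma\big(m_T-e^{2T}|\nabla f_T|\big)\le\W(p_T)-\int_0^\pi(\Theta-\zeta)\Psi_T,\qquad\Psi_T:=\tfrac14\big((e^{2T}-c)p_T'-3p_T\big)\sin^3\alpha .
\]
From \eqref{heat} we get
\begin{equation}\label{flat}
\sqrt{4\pi T}\int_0^1p_T\ud w=e^T,\qquad\frac{\sqrt{4\pi T}}4\int_0^\pi p_T'\sin^3\alpha=\sqrt{4\pi T}\int_0^1c\,p_T\ud w\ge e^T(1-2T).
\end{equation}
Hence $\int_0^\pi\Psi_T\ge-2.03\,T^2e^T(4\pi T)^{-1/2}$, which accounts for the last term of the claim.

Next, $p_T'\sin\alpha\le\frac\alpha{2T}p_T$, so that $e^{-T}\Psi_T\le\frac{\alpha^2}4\sin\alpha\,(1.02\frac{\alpha^2}{4T}-1.98)g_T$. With $z:=\alpha^2/4T_0$, formula \eqref{sub} yields
\[
\int\Psi_T\ud\mu\le T_0\,\frac{1.02z^{q+1}e^{-z}+0.06z\,\Gamma(q,z)}{\Gamma(q)}\,w^{-q}\sin\alpha .
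\]
The fraction is at most $1.43$, and at most $0.05$ if $w\ge\frac1{10}$. By \eqref{rho}, the right-hand side is at most $1.6\,T_0\varrho$, and the claim follows.

\smallskip
\emph{Claim 2. For $t\le t_0$ it holds}
\[
\int_t^{T_0}e^{-T}p_{T-t}\frac{\ud T}{T^{1+s/2}}\ge0.708\,e^{0.45\ep}\Big(1-1.2\frac{t_0}{T_0}\Big)t^{-s/2}p_t .
\]

For $\alpha\ge\frac\pi2$ the times $T\in(10t,20t)$ suffice, because $p_{T-t}\ge g_{T-t}$ and $p_t$ decreases in $\alpha$. For $\alpha\le\frac\pi2$, set $z:=\frac{\alpha^2}{4t}$, $y:=\frac t{T-t}$ and $y_0:=\frac t{T_0-t}$. The left-hand side, divided by $e^{-2t}t^{-s/2}p_t$, equals
\[
\int_{y_0}^\infty y^{1-\frac\ep2}(1+y)^{-\frac32+\frac\ep2}e^{z(1-y)}\ud y .
\]
We write $y=y_0+(1-y_0)\eta$ and apply Jensen's inequality with respect to the density $4\eta e^{-2\eta}$. Its mean is $1$, so $z$ disappears. The means of $\log\eta$, $\log(1+\eta)$ and $\frac{1-\eta}{1+\eta}$ are $-0.2703\ldots$, $0.6386\ldots$ and $0.109\ldots$\,. By concavity, the mean of $\log y$ is at least that of $\log\eta$, and $\log(1+y)\le\log(1+\eta)+y_0\frac{1-\eta}{1+\eta}$. Hence the integral is at least
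\[
(1-y_0)\exp\big(2-\log4-\tfrac32\cdot0.63868+0.45\ep-0.165y_0\big)\ge0.7087\,e^{0.45\ep}(1-1.165y_0).
\]
This proves the claim.

\smallskip
By the Bochner formula and the identity of Sternberg and Zumbrun \cite{SZ}, we have $(\partial_t-\Delta)|\nabla f|\le-(|A|^2+2)|\nabla f|$ in the sense of distributions, where $A$ refers to the level sets of $f$. Since $|\nabla f|\le m$, Duhamel's formula gives
\[
\int_\Sigma\big(m_T-e^{2T}|\nabla f_T|\big)\ge\int_0^T\ud t\int_{\Sp^3}m_{T-t}|\nabla f_t||A|^2 .
\]
We integrate with respect to $\mu$ and use Claim 2. By \eqref{BL} and \eqref{coarea}, $\int m_t|\nabla f_t||A|^2\ge(8\pi t)^{-1/2}\E_rW_M$. Therefore
\[
\mathcal Z\ge\frac{0.99\cdot0.708\sqrt2}{\Gamma(q)}\,e^{0.45\ep}\Big(1-1.2\frac{t_0}{T_0}\Big)\frac{t_0^{\ep/2}}\ep\,\E W_M .
\]
We conclude since $\Gamma(q)\le e^{-0.2\ep}$.
\end{proof}

\subsection{Comparison between the level sets and the link}
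In this subsection $\Lambda\ge1.3$ is a number such that
\begin{equation}\label{Lam}
\ep\W_0\le\Lambda\Theta T_1^{\ep/2}.
\end{equation}
We set
\[
\mathcal E(T):=\int_{\Sp^3}(m^2-|\nabla f|^2),\qquad d_1:=\Theta-\sqrt{4\pi T}\int_{\Sp^3}|\nabla f|^2,\qquad d_2:=\sqrt{4\pi T}\,\mathcal E(T).
\]
Let $Z(T):=\frac14\int_0^\pi\zeta p_T'\sin^3\alpha$. By \eqref{flux} and \eqref{flat},
\[
d_1\le1.01\,T\Theta+\sqrt{4\pi T}Z(T),\qquad d_2\le d_1+1.01\,T\Theta+\sqrt{4\pi T}\,\W(p_T).
\]
By \eqref{sub} and \eqref{rho}, the integrals of $Z$ and of $\W(p_T)$ against $c_sT^{-1-s/2}\ud T$ on $(0,2T_1)$ are at most $1.05\W_0$ and $1.01\W_0$. Together with \eqref{Lam}, this gives
\begin{equation}\label{dd}
\begin{gathered}
\E d_1\le0.6\Lambda\Theta T_1,\qquad\E d_2\le1.2\Lambda\Theta T_1,\\
\E\,\mathcal E(T)\le0.34\Lambda\Theta\sqrt{T_1},\qquad\E\,\mathcal E(2T)\le0.49\Lambda\Theta\sqrt{T_1}.
\end{gathered}
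\end{equation}

A geodesic joining the two phases meets $\Sigma$, and the mean of $\alpha^2$ under $p_t$ is at most $6t$. So Crofton's formula gives, for every Lipschitz $g\ge0$,
\begin{equation}\label{crof}
\int_{\Sp^3}|f-\chi|g\le\sqrt{\tfrac32t}\int_\Sigma g+\tfrac32t\,\Theta\operatorname{Lip}g .
\end{equation}
Since $\int(f-\chi)=0$, Markov's inequality yields
\begin{equation}\label{sym}
|F\triangle E|\le\frac{0.6125\,\Theta\sqrt t}{\Phi(r)\Phi(-r)} .
\end{equation}

\begin{lemma}\label{area}
We have $\Theta_M=\Theta+X_1+X_2$, with
\[
-d_1\le\E_rX_1\le0,\qquad\E_rX_1^2\le2\Theta d_1,\qquad\E_r|X_2|\le d_1+\tfrac12d_2 .
\]
Moreover, the mean of $\Theta_M$ conditioned on $t$ and on $\{|r|\le2\}$ is at least $\Theta-2d_1$.
\end{lemma}

\begin{proof}
By \eqref{BL}, $\xi$ is $T^{-1/2}$-Lipschitz. Let $h(x)$ be its median for $p_t(x,\cdot)$. By the isoperimetric inequality, $I(P_t\chi_F(x))\le\varphi(r-h(x))$. Hence, using \eqref{BL} again,
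\[
\Theta^-:=\frac{\sqrt T}{\varphi(r)}\int_M|\nabla f|=-\frac{\sqrt T}{\varphi(r)}\int_\Sigma\partial_\nu P_t\chi_F\le\int_\Sigma e^{rh-h^2/2}=:\Theta^+ ,
\]
and also $\Theta^-\le\Theta_M$. By \eqref{coarea} and \eqref{BL},
\[
\E_r\Theta^-=\Theta-d_1,\qquad\E_r(\Theta_M-\Theta^-)\le\sqrt{4\pi T}\int|\nabla f|(m-|\nabla f|)\le\tfrac12d_2 .
\]
Furthermore, $\E_r\Theta^+=\Theta-d_0$ with $d_0:=\int_\Sigma(1-e^{-h^2/4})$, so that $0\le d_0\le d_1$. We take $X_1:=\Theta^+-\Theta$. The three bounds follow, since $\E_r(e^{rh-h^2/2}-1)^2=2(1-e^{-h^2/4})$.

Finally, on $\{|r|\le2\}$ the mean of $\Theta^+$ is at least $\int_\Sigma e^{-h^2/2}\ge\Theta-2d_0$, and that of $\Theta^+-\Theta^-$ is at most $2(d_1-d_0)$.
\end{proof}

In the next statement all the errors are proportional to $V$. This allows us to treat cones which are arbitrarily close to a half-space.

\begin{proposition}\label{var}
Let $\Theta\le1.5$, $a=\beta/\Theta$, $t_0=\frac V{5000\Theta}$, and assume \eqref{Lam} with $\Lambda=1.3$. Then
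\[
\E W_M\ge\big(0.95\,\lambda(\Theta+0.02)-0.04\big)V .
\]
\end{proposition}

\begin{proof}
By \eqref{dd} and Lemma~\ref{area},
\[
\E d_1\le3.12\cdot10^{-4}V,\qquad\E X_1^2\le9.36\cdot10^{-4}V,\qquad\E|X_2|\le6.24\cdot10^{-4}V .
\]
Thus $3\,\E(\Theta_M-\Theta-0.02)_+\le3\,\E(X_1^2/0.08+|X_2|)\le0.04V$. Let $\E'$ be the expectation conditioned on $\{|r|\le2\}$, an event of probability larger than $0.995$. By Proposition~\ref{class}(iii), it is enough to prove that $\E'V_M\ge0.955V$. We write
\begin{equation}\label{split}
V_M=\big((1+a^2)\Theta_M-2a\,b_M\cdot e\big)-\frac{|b_M-a\Theta_Me|^2}{\Theta_M}.
\end{equation}

Let $\Pi:=\{z\cdot e<0\}$, so that $1-\beta=3\int_{E\triangle\Pi}|z\cdot e|$. The divergence theorem gives $\int_\Sigma(x\cdot e)^2\,\nu\cdot e=\int_E(z\cdot e)(2-5(z\cdot e)^2)\le1-\beta$. Consequently,
\[
\int_\Sigma(x\cdot e)^2\le(1-\beta)+(\Theta-\beta)\le2V .
\]
At fixed $t$, the conditional mean of $\chi_F$ differs from $f$ by at most $\min\{f,1-f\}\le|f-\chi|$. Moreover $-3\int fz=e^{-3t}\beta e$. By \eqref{crof} with $g=|z\cdot e|$,
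\[
\E'b_M\cdot e\le\beta+3\,\E\big(\sqrt{3t\Theta V}+\tfrac32t\Theta\big)\le\beta+0.0083V .
\]
By Lemma~\ref{area}, the first term in \eqref{split} has mean at least $V-4\E d_1-0.0166V\ge0.982V$.

Let $y:=|b_M-\beta e|+|\Theta_M-\Theta|$. The second term in \eqref{split} is at most $\min\{4\Theta_M,y^2/\Theta_M\}$. Since $\Theta\ge1$, this is bounded by
\[
\min\{3y^2,2y\}\le3(|b_M-\beta e|+|X_1|)^2+4|X_2| .
\]
We have $|b_M-\beta e|\le3|F\triangle E|$ and $\E'(\Phi(r)\Phi(-r))^{-2}\le52$. So \eqref{sym} gives $\E'|b_M-\beta e|^2\le176\,\Theta^2\E t\le0.0032V$. The second term therefore has mean at most $0.026V$, and the proof is complete.
\end{proof}

\begin{proposition}\label{link}
Assume $\ep\le0.09$, $T_1\le10^{-8}$ and $|\mathcal H|\le\Theta\le3$. Then $\E|\mathcal H_M-\mathcal H|\le75\Lambda\Theta\sqrt{T_1}$.
\end{proposition}

\begin{proof}
Let $\omega:=x\wedge\nu$ on $\Sigma$, and $\eta:=\nabla f/m$, so that $|\eta|\le1$. Rotations commute with $P_t$, hence $\int_\Sigma p_t(z,\cdot)\omega=-z\wedge\nabla f(z)$ and $\mathcal E(T)=\iint(1-\omega(x)\cdot\omega(y))p_T$. Define
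\[
\Gamma_T(x,y):=\int_{\Sp^3}\frac{|\nabla p_t|^2}{p_t}(z,x)\,p_t(z,y)\ud z,\qquad\mathcal E_1:=T\iint(1-\omega(x)\cdot\omega(y))\Gamma_T .
\]
By the Li--Yau inequality \cite{LY} and \eqref{heat}, $T\Gamma_T\le T\partial_Tp_T+3p_T\le4.5\,p_{2T}$, so $\mathcal E_1\le4.5\,\mathcal E(2T)$. We have
\[
m^2\,\nabla(z\wedge\eta)=\iint\nabla p_t(z,x)\,p_t(z,y)\,(\omega(y)-\omega(x)),
\]
and $m-|\nabla f|\le\int_\Sigma p_t(z,y)(1-\omega(x)\cdot\omega(y))\ud y$ for every $x\in\Sigma$. Setting $\mathcal Y:=\sqrt{2\mathcal E\mathcal E_1}$, the Cauchy--Schwarz inequality then gives
\begin{equation}\label{three}
\begin{gathered}
T\int m^2(|\nabla\eta|^2+2|\eta|^2)\le2\mathcal E_1,\\
\sqrt T\int m^2(1-|\eta|^2)|\nabla\eta|\le\mathcal Y,\qquad\sqrt{2T}\int(m-|\nabla f|)|\nabla m|\le\mathcal Y .
\end{gathered}
\end{equation}

Consider the field $X:=(\dv\eta)\eta-\nabla_\eta\eta$ and its outward flux $\mathcal J(r)=\int_M|\eta|^2H$ through $M$. Since $|\eta||H|\le\sqrt2|\nabla\eta|$, by \eqref{BL}, \eqref{coarea} and \eqref{three} we have
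\[
\E_r|\mathcal H_M-\mathcal J|\le2\sqrt{2\pi}\,\mathcal Y .
\]
Next, $\dv X=(\dv\eta)^2-\operatorname{tr}(\nabla\eta)^2-2|\eta|^2$ is bounded in modulus by $2|\nabla\eta|^2+2|\eta|^2$. Two independent copies of $r$ lie on opposite sides of the value $\xi$ with probability at most $\frac12e^{-\xi^2}=\pi I(f)^2$. Hence, by the divergence theorem,
\[
\E_r|\mathcal J-\E_r\mathcal J|\le\pi T\int m^2|\dv X|\le4\pi\mathcal E_1 .
\]
In $\E_r\mathcal J=-2\sqrt\pi\int I(f)\nabla f\cdot X$ we may replace $I(f)$ by $\sqrt Tm$, with an error of at most $\sqrt{2\pi}\,\mathcal Y$. An integration by parts gives
\[
\int m\nabla f\cdot X=\int m^2\dv\eta-\frac32\int(1-|\eta|^2)m^2\dv\eta-\int(1-|\eta|^2)\,m\,\eta\cdot\nabla m ,
\]
and $\int m^2\dv\eta=2\int m\Delta f=-\int_\Sigma\partial_TP_Tu$. Collecting the errors by means of \eqref{three}, we find
\begin{equation}\label{HT}
\E_r|\mathcal H_M-\mathcal H_T|\le22\,\mathcal Y+4\pi\mathcal E_1,\qquad\mathcal H_T:=\sqrt{4\pi T}\int_0^\pi Y\,\partial_Tp_T\sin^2\alpha\ud\alpha .
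\end{equation}
By \eqref{dd}, the right-hand side of the inequality has mean at most $55\Lambda\Theta\sqrt{T_1}$.

It remains to compare $\mathcal H_T$ with $\mathcal H$. We apply Lemma~\ref{ode} with $-G'=4\sqrt{\pi T}\,w\,\partial_Tp_T$, so that its first integral is $\mathcal H_T/2$. By \eqref{heat}, $|G(0)-1|\le2T$ and, with $z:=\alpha^2/4T$,
\[
|G|\le1.01(2z^2+7z+7)e^{-z},\qquad w|G'|\le1.01\,z^2(2z+3)e^{-z}/\cos\tfrac\alpha2 .
\]
Using $|Y_2|\le\zeta/2$ and \eqref{rho}, we get $|\mathcal H_T-\mathcal H|\le18\,T^{s/2}\W_0+2T\Theta$. Since $\E T^{s/2}=\ep T_1^{s/2}$, the conclusion follows from \eqref{Lam} and \eqref{HT}.
\end{proof}

\section{Flatness of the minimizing cones}\label{S5}

We first state the main results, and then combine the estimates of the previous sections.

\subsection{The main results}

\begin{theorem}\label{main}
Let $s\in[\frac78,1)$, and let $E\subset\R^4$ be a cone with nonempty boundary that minimizes $P_s$ in every ball. Then $E$ is a half-space.
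\end{theorem}

\begin{theorem}\label{cor}
Let $s\in[\frac78,1)$.
\begin{itemize}
\item[(i)] The boundary of a local minimizer of $P_s$ in an open subset of $\R^d$ is smooth if $d\le4$. If $d\ge5$, it is smooth outside a closed set of Hausdorff dimension at most $d-5$.
\item[(ii)] If the subgraph of a function $\R^4\to\R$ minimizes $P_s$ in every ball of $\R^5$, then the function is affine.
\end{itemize}
\end{theorem}

Theorem~\ref{cor} follows from Theorem~\ref{main}: part (i) by the dimension reduction of \cite{CRS} and by \cite{BFV}, and part (ii) by \cite[Theorem 1.2]{FV}.

\subsection{The basic inequality}
Assume that $E$ is not a half-space. We choose $T_0=\kappa w_1$ and $t_0=\kappa'w_1$, with $\kappa\le\frac1{50}$ and $\kappa'\le\frac\kappa{50}$, and we set
\[
\mathsf x:=\frac{\E W_M}V,\qquad S:=0.991\Big(1-1.2\frac{\kappa'}\kappa\Big)e^{0.65\ep}(\kappa')^{\ep/2}.
\]
By Lemma~\ref{upper} and \eqref{delta},
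\begin{equation}\label{apriori}
\ep\W_0\le\frac{R\,w_1^{\ep/2}V}{0.928},\qquad\text{so that \eqref{Lam} holds for }\Lambda\ge\frac{R\,(2\kappa')^{-\ep/2}}{0.928}.
\end{equation}
If $a=0$, the number $0.928$ can be replaced by $0.957$. When $R\le1$, Proposition~\ref{curv} thus gives
\begin{equation}\label{K0}
\ep\W(K_0)\ge w_1^{\ep/2}V(S\mathsf x-\kappa).
\end{equation}

\begin{lemma}\label{basic}
Let $g$ be one of the functions
\begin{align*}
g_0&:=1.805\Theta-\min\{0.8\Theta,\,1.317/\Theta\}-1.0625&&(a=\beta/\Theta,\ \Theta\le1.5),\\
g_1&:=5.07\Theta-7.77/\Theta-1.07&&(a=\beta/\Theta,\ 1.3\le\Theta\le2),\\
g_2&:=\min\{5.92\Theta-9.83/\Theta-1.07,\ 3.7\Theta\}&&(a=0).
\end{align*}
Then $\ep g\le\frac12$. If moreover $R\le1$, then
\begin{equation}\label{master}
S\mathsf x+\ep g\le\tfrac12+\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Let $Q$ be $w_1^{\ep/2}Q_0$, $0.927Q_1$ or $0.956Q_2$, respectively. We claim that $K_0+Q\le K_*$. For $w\ge\frac1{10}$ we have $w^qK_0\le10^{-3}$ and $w^qQ\le0.999-\delta$. For the cubics the latter follows from \eqref{delta}. For $Q_0$ it follows from $Q_0\le0.999w^{-31/16}$ where $\delta=0$, and from $Q_0\le0.9w^{-31/16}$ for $w\le\frac12$. For $w\le\frac1{10}$ we have $Q\le31$, hence $w^qQ+\delta\le5w$, while $w^qK_0\le\max\{1-10w,10^{-3}\}$. The claim is proven.

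Now we use Lemmas~\ref{upper} and \ref{poly} together with \eqref{K0}. The terms containing $\mathcal T$ cancel or have a favorable sign, and $R\le\frac12+\ep(1+\frac\Theta2)+\ep^2(\frac12+1.4\Theta)$. With $\ep^2\le\frac\ep8$, this gives \eqref{master} for $g_0$.

For the cubics, let $\ell V$ be the lower bound for $\W(Q)$. We may assume $\ell\ge0$, and we decrease it if necessary so that $\ell\le4.2\Theta+1.5$. Since $w_1^{-\ep/2}\ge1+\frac\ep3$, we have
\[
\ep w_1^{-\ep/2}\ell-R\ge\ep\big(\tfrac{25}{24}\ell-0.675\Theta-\tfrac{17}{16}\big)-\tfrac12\ge\ep g-\tfrac12 .
\]
This gives \eqref{master} for $g_1$ and $g_2$. Omitting $K_0$, we get $\ep g\le\frac12$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Recall that $\Theta\ge1$. We show that Lemma~\ref{basic} is violated for every value of $(\ep,\Theta)$.

\smallskip
\emph{Case 1: $\Theta\le1.5$.} We take $a=\beta/\Theta$, $\kappa=\frac1{50}$ and $\kappa'=\frac1{2500}$. Then $R\le0.76$, $\Lambda=1.3$ is admissible, and $S\ge0.967e^{-3.263\ep}$. We use $g=g_0$ for $\Theta\le1.41$ and $g=g_1$ otherwise. By Proposition~\ref{var}, the left-hand side of \eqref{master} is at least
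\[
0.967e^{-3.263\ep}\big(0.95\lambda(\Theta+0.02)-0.04\big)+\ep g(\Theta).
\]
This is convex in $\ep$. Its minimum over $\ep\in[0,\frac18]$, rounded down, is as follows:
\[
\begin{array}{c|cccccc}
\Theta&1&1.283&1.384&1.41&1.45&1.5\\\hline
\min&0.544&0.536&0.553&0.529&0.530&0.525
\end{array}
\]
On $[1,1.5]$ the smallest value is the last one. Since $\frac12+\kappa=0.52$, we have a contradiction.

\smallskip
\emph{Case 2: $1.5\le\Theta\le1.58$, or $\Theta\ge1.58$ and $\ep\ge0.09$.} If $\Theta\ge2$ and $\ep\ge0.09$, then $\ep g_2>\frac12$. So we assume $\Theta\le2$, and take $\kappa=10^{-2}$, $\kappa'=10^{-4}$. Then $R\le0.81$, $\Lambda=1.5$ is admissible, and $S\ge0.979e^{-3.956\ep}$. Proposition~\ref{class}(i) gives
\[
W_M\ge4-2\Theta_M-4(1.5-\Theta_M)_+ .
\]
By Lemma~\ref{area} and \eqref{dd}, $\E X_1^2\le1.8\cdot10^{-4}\Theta^2$ and $\E|X_2|\le1.8\cdot10^{-4}\Theta$. Since $V\le\Theta$, we obtain $\mathsf x\ge\frac4\Theta-2.029$. For $\Theta\ge1.55$, the inequality $(1.5-\Theta-X_1)_+\le\frac{X_1^2}{4(\Theta-1.5)}$ improves this to $\mathsf x\ge\frac4\Theta-2.007$.

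For $\Theta\le1.58$ we take $a=\beta/\Theta$. Then $S\mathsf x+\ep g_1$ exceeds $0.53$ for $\Theta\le1.55$. It exceeds $0.513$ for $1.55\le\Theta\le1.58$, the worst case being $\Theta=1.58$ and $\ep$ near $0$.

For $\Theta\ge1.58$ we take $a=0$. The resulting lower bound for $S\mathsf x+\ep g_2$ is increasing in $\ep\ge0.09$, and at $\ep=0.09$ it is at least
\[
1.858/\Theta+0.5328\,\Theta-1.473\ge0.516 .
\]
In both cases this contradicts \eqref{master}, since $\frac12+\kappa=0.51$.

\smallskip
\emph{Case 3: $\Theta\ge1.58$ and $\ep\le0.09$.} We take $a=0$, so that $V=\Theta$ and $w_1=\frac12$. We have $\ep\Theta\le0.234$: this is clear if $\Theta\le2.6$, and follows from $\ep g_2\le\frac12$ otherwise. Hence $R\le0.74$ and, by \eqref{apriori}, $\ep\W_0\le0.75\Theta$. Proposition~\ref{volume} with $\vartheta=0.2$ and $\vartheta=0.04$ gives, since $v\le\frac12$,
\begin{equation}\label{vol}
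\pi v\ge0.623\,\Theta,\qquad6/\Theta\ge2.5248-3.82\ep .
\end{equation}
In particular $\Theta\le2.53$.

Let $\kappa=4\cdot10^{-6}$. Then $w^qK_0\le10^{-3}$ for $w\ge2\cdot10^{-5}$, and so $0.956K_1+0.86K_0\le K_*$. By Proposition~\ref{mean}, Lemma~\ref{upper} and \eqref{K0},
\[
|\mathcal H|/\Theta\le0.698\big(R-0.86(S\mathsf x-\kappa)\big)+0.1181(1-2v).
\]
Using $R\le0.5941+0.056\Theta$ and \eqref{vol}, we deduce
\begin{equation}\label{gap}
|\mathcal H|\le(0.521-0.6S\mathsf x)\Theta,\qquad\pi v-|\mathcal H|\ge(0.102+0.6S\mathsf x)\Theta .
\end{equation}

We now apply Proposition~\ref{class}(i) to the level sets with $N\ne2$, and Proposition~\ref{class}(ii) to those with $N=2$. For all of them,
\[
W_M\ge\min\Big\{2\Theta_M-2,\ 6-2\Theta_M,\ 1.3,\ \frac{\pi\min\{v_M,1-v_M\}-|\mathcal H_M|}{0.355}\Big\}.
\]
By \eqref{sym}, $\pi\E|v_M-v|\le\Theta\sqrt{T_1}$. Together with Lemma~\ref{area}, Proposition~\ref{link} and \eqref{gap}, this gives, for $\kappa'\le10^{-8}$,
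\begin{equation}\label{last}
\mathsf x+220\Lambda\sqrt{\kappa'}\ge\min\Big\{2-\frac2\Theta,\ \frac6\Theta-2,\ \frac{1.3}\Theta,\ \frac{0.102+0.6S\mathsf x}{0.355}\Big\}.
\end{equation}

If $\Theta\le1.75$, we take $\kappa'=10^{-8}$. Then $\Lambda=1.61$ is admissible, $S\ge0.988e^{-8.561\ep}\ge0.457$, and $g_2\ge2.06$. By \eqref{master}, $\mathsf x\le0.69$, so the left-hand side of \eqref{last} is at most $0.726$. The first three entries of the minimum exceed $0.734$. The fourth entry would give $(0.355-0.6S)\mathsf x\ge0.089$, whereas this quantity is at most $0.056$. We have reached a contradiction.

If $\Theta\ge1.75$, we take $\kappa'=10^{-10}$. Then $\Lambda=2.12$ is admissible, $220\Lambda\sqrt{\kappa'}\le0.0047$, $S\ge0.988e^{-10.87\ep}\ge0.371$, and $g_2\ge3.67$. By \eqref{master}, $\mathsf x\le0.554$. The fourth entry is excluded as before, since $(0.355-0.6S)\mathsf x\le0.074<0.1$. For $\Theta\le2.3$, the other three entries exceed $0.565$, a contradiction. For $\Theta\ge2.3$ we have $g_2\ge8.27$, while \eqref{vol} and \eqref{last} give $\mathsf x\ge0.52-3.82\ep$. Therefore
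\[
S\mathsf x+\ep g_2\ge0.988e^{-10.87\ep}(0.52-3.82\ep)+8.27\ep\ge0.509,
\]
the minimum of this convex function being attained near $\ep=0.008$. This contradicts \eqref{master}, and completes the proof. \qed

\end{document}
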